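# Closed Form for a Class of Radial Functions in Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the supermatrix Bessel function of $UOSp(k_1/2k_2)$ for all $k_1$ and $k_2$, with no degeneracy assumed in its arguments. The result is a sum over matchings of bosonic with fermionic eigenvalues, which acts through Dunkl operators on a product of two ordinary matrix Bessel functions. The formula extends to every Dyson index $\beta>0$ and solves the recursion of Guhr and Kohler in all dimensions. We also obtain the exact normalization and the expansion in super-Jack polynomials.

## I. Introduction

Guhr and Kohler reduced the matrix Bessel functions of ordinary space [1] and of superspace [2] to recursions in the radial coordinates. In superspace they carried out the recursion for $\Phi_{22}$, $\Phi_{14}$ and $\Phi_{24}$ and, with one argument degenerate, for $\Phi_{34}$ and $\Phi_{44}$. The integrations produced spurious denominators, which had to be removed by a growing list of operator identities. The structure in arbitrary dimension was left open. Here we determine it.

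For the unitary supergroup, the answer is the supersymmetric Itzykson–Zuber formula [3]. The orthosymplectic functions are needed as kernels of Dyson's Brownian motion in superspace [4]. Kohler and Guhr extended the recursion to arbitrary $\beta$ and worked out few-particle solutions [5]. Kieburg, Kohler and Guhr expressed the Grassmann integral of an invariant function through iterated commutators of radial Laplaceans [6].

The radial Laplacean is also the deformed Calogero–Moser operator of Refs. [7,8]. The closest result to ours is due to Berest and Chalykh [9]. They proved that a shift operator connects this operator to two uncoupled ordinary ones. They obtain it as a nested commutator of singular operators, which is left unevaluated. Desrosiers and Hallnäs introduced a hypergeometric series in super-Jack polynomials [10], and Hallnäs showed that it is a joint eigenfunction [11]. That series is undefined at certain rational $\beta$, among them $\beta=1$ whenever $k_1\ge2$ and $k_2\ge1$.

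Our main contribution is the explicit formula (3.3), which evaluates the shift operator and the supergroup integral. Its derivation uses the link between Knizhnik–Zamolodchikov and Calogero–Moser equations found by Matsuo and Cherednik [12]. Wilson's formula for the Baker function of a classical Calogero–Moser system [13] suggested the case $k_2=1$. Products of eigenvalue differences like those in (3.1) were used in ordinary space by Brézin and Hikami [14].

Section II fixes the notation. In Sec. III we state and derive the formula, and in Sec. IV we specialize it to the series treated in Ref. [2]. Section V contains the expansion and the normalization. The recursion is solved in Sec. VI, and Sec. VII concludes. Three calculations are placed in appendices.

## II. Supermatrix Bessel Functions and Radial Functions

We write $n=k_1$, $m=k_2$ and $N=nm$. The arguments are $s=(x,y)$ and $r=(\lambda,\mu)$ in $\mathbb C^n\times\mathbb C^m$. In the integral
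$$
\Phi_{k_12k_2}(s,r)=\int_{UOSp(n/2m)}\exp\left(\operatorname{trg}U^{-1}sUr\right)dU \tag{2.1}
$$
they stand for diagonal supermatrices in which every $y_j$ and $\mu_j$ occurs twice. This is the function $\Phi_{k_12k_2}(-is,r)$ of Ref. [2], with $y_j=is_{j2}$ and $\mu_j=ir_{j2}$.

Let $\theta=\beta/2>0$ and $\gamma=\theta-1$. The labels $a,b$ run over all $n+m$ coordinates of $s$. We put $\epsilon_a=1$ in the bosonic sector $x$ and $\epsilon_a=-\theta$ in the fermionic sector $y$. The relation $a\sim b$ means that $a\ne b$ lie in the same sector. The corresponding transpositions $\sigma_{ab}$ generate $W=S_n\times S_m$. We abbreviate
$$
s_{ab}=s_a-s_b,\qquad u_{ij}=x_i-y_j,\qquad R(s)=R(x,y)=\prod_{i,j}u_{ij},\qquad p_k(s)=\sum_a\frac{s_a^k}{\epsilon_a}.
$$
Moreover, $\Delta(x)=\prod_{i<k}(x_i-x_k)$ and $\Delta=\Delta(s)=\Delta(x)\Delta(y)$.

With the Berezinian $B=\Delta(x)^{2\theta}\Delta(y)^{2/\theta}R^{-2}$, the radial Laplacean is
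$$
L=\sum_a\epsilon_aB^{-1}\partial_aB\,\partial_a
=L_0-2\sum_{i,j}\frac1{u_{ij}}\left(\partial_{x_i}+\theta\,\partial_{y_j}\right). \tag{2.2}
$$
Here $L_0$ is the uncoupled operator, obtained by omitting $R^{-2}$ from $B$. For $\theta=1/2$ one has [2,4]
$$
L\,\Phi_{k_12k_2}=p_2(r)\,\Phi_{k_12k_2}. \tag{2.3}
$$

We need some standard facts from ordinary space [15,16]. The Dunkl operators
$$
D_i^{(k)}=\partial_{x_i}+k\sum_{l\ne i}\frac{1}{x_i-x_l}(1-\sigma_{il})
$$
commute, and conjugation by $S_n$ permutes them. For a symmetric polynomial $p$ and a symmetric function $h$, they obey the shift relation
$$
p(D^{(k-1)})\,\Delta(x)h=\Delta(x)\,p(D^{(k)})h. \tag{2.4}
$$
Both sides are polynomial in $k$, so this holds for every $k$.

Let $P_\kappa$ be the Jack functions with parameter $\theta$, and let $Q_\kappa$ be the dual basis. Each $Q_\kappa$ is a positive multiple of $P_\kappa$, and both depend continuously on $\theta>0$. The ordinary radial function is
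$$
J_n^{(\theta)}(x,\lambda)=\sum_{\kappa_{n+1}=0}\frac{P_\kappa(x)Q_\kappa(\lambda)}{[n\theta]_\kappa},
\qquad [A]_\kappa=\prod_{(i,j)\in\kappa}\bigl(A+j-1-\theta(i-1)\bigr). \tag{2.5}
$$
It is entire, and $p(D^{(\theta)})J_n^{(\theta)}=p(\lambda)J_n^{(\theta)}$ for symmetric $p$. For $\theta=1/2,1,2$ it is the normalized matrix Bessel function of $O(n)$, $U(n)$ and $USp(2n)$, respectively.

We set
$$
J(s,r)=J_n^{(\theta)}(x,\lambda)\,J_m^{(1/\theta)}(y,-\mu/\theta),\qquad L_0J=p_2(r)J. \tag{2.6}
$$
By (2.5), the Taylor coefficients of $J$ in $r$ span all $W$-invariant polynomials in $s$. These polynomials supply local coordinates wherever $\Delta\ne0$. Hence *a differential operator in $s$ which annihilates $J(\cdot,r)$ for all $r$ is zero.*

## III. Closed Formula

The result is stated in Sec. III A. We derive the differential equation in Sec. III B and treat the group integral in Sec. III C.

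### A. Statement of the Result

A *matching* $M$ is a subset of $\{1,\dots,n\}\times\{1,\dots,m\}$ in which no two pairs share their first or their second entry. The empty set is included. Define the polynomial
$$
K(s,r)=\sum_{M}(\theta-1)^{|M|}\prod_{(i,j)\notin M}(x_i-y_j)(\lambda_i-\mu_j) \tag{3.1}
$$
and the commuting operators
$$
T_a=\epsilon_a\partial_a+(\theta-1)\sum_{b\sim a}\frac1{s_{ab}}(1-\sigma_{ab}). \tag{3.2}
$$
Thus $T=D^{(\theta-1)}$ in the bosonic sector and $T=-\theta D^{(1/\theta-1)}$ in the fermionic one. Let $K(s,T)$ be obtained by substituting $T$ for $r$, with all operators $T_a$ standing to the right. We put
$$
\boxed{\;F_{n,m}(s,r)=S\,J(s,r),\qquad S=\frac1{\Delta(s)}\,K(s,T)\,\Delta(s).\;} \tag{3.3}
$$

**Theorem.** *The following holds for all $n,m\ge0$ and all $\theta>0$.*

*(a) The function $F_{n,m}$ is entire. On $W$-invariant functions $LS=SL_0$, so that $LF_{n,m}=p_2(r)F_{n,m}$.*

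*(b) For $\theta=1/2$ and a suitable normalization of the invariant measure, $\Phi_{k_12k_2}=F_{k_1,k_2}$.*

*(c) The function $F_{n,m}$ is a joint eigenfunction of the deformed Calogero–Moser integrals and has the expansion (5.1). In particular,*
$$
F_{n,m}(s,r)=F_{n,m}(r,s),\qquad F_{n,m}(0,r)=\prod_{i=1}^n\prod_{j=1}^m(i\theta-j). \tag{3.4}
$$

*(d) The functions $F_{n,m}$ solve the recursion (6.2), which for $\theta=1/2$ is that of Ref. [2].*

Parts (c) and (d) are proved in Secs. V and VI.

The formula has no spurious denominators. Since $K(ws,wr)=K(s,r)$, the operator $K(s,T)$ commutes with $W$. It therefore maps $\Delta J$ to an entire alternating function, which is divisible by $\Delta$. This proves that $F_{n,m}$ is entire and $W$-invariant.

For $\theta=1$ only the empty matching contributes. We then recover the supersymmetric Itzykson–Zuber formula $F_{n,m}=R(s)R(r)J$.

### B. Derivation

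By continuity we may assume $\Delta(r)R(r)\ne0$. Put $f=\Delta J(\cdot,r)$. By (2.4), $p(T)f=p(r)f$ for every $W$-invariant polynomial $p$.

The orbit $Wr$ is regular, so the polynomials $p-p(r)$ generate its vanishing ideal. Consequently, for any polynomial $q$, the function $q(T)f$ depends only on the values of $q$ on $Wr$. For $\rho\in Wr$, choose $q_\rho$ equal to one at $\rho$ and to zero on the rest of the orbit. The functions $f_\rho=q_\rho(T)f$ satisfy
$$
f=\sum_\rho f_\rho,\qquad T_af_\rho=\rho_af_\rho,\qquad \sigma_{ab}f_\rho=-f_{\sigma_{ab}\rho}. \tag{3.5}
$$
The last relation holds because $f$ is alternating. Formula (3.3) becomes
$$
\Delta(s)F_{n,m}(s,r)=\sum_{\rho\in Wr}K(s,\rho)f_\rho(s). \tag{3.6}
$$

We pass to the Schrödinger form. Locally, put $g=\Delta(x)^{\theta-1}\Delta(y)^{1/\theta-1}$. Then
$$
B^{1/2}=\frac{g\Delta}{R}=\prod_{a<b}s_{ab}^{\,\theta/(\epsilon_a\epsilon_b)}.
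$$
In $H=B^{1/2}LB^{-1/2}$, the three-body terms have the symmetric coefficient $\theta^2/(\epsilon_a\epsilon_b\epsilon_c)$. They cancel by
$$
\frac1{s_{ab}s_{ac}}+\frac1{s_{bc}s_{ba}}+\frac1{s_{ca}s_{cb}}=0. \tag{3.7}
$$
The two-body terms give
$$
H=H_0+2\gamma\sum_{i,j}\frac1{u_{ij}^2},\qquad
H_0=\sum_a\epsilon_a\partial_a^2-2\gamma\sum_{\{a,b\}}\frac{1+\gamma/\epsilon_a}{s_{ab}^2}. \tag{3.8}
$$
Here and below, $\{a,b\}$ runs over unordered pairs with $a\sim b$. The same computation gives $H_0=(g\Delta)L_0(g\Delta)^{-1}$.

We have $\epsilon_a\partial_a\log g=\gamma\sum_{b\sim a}s_{ab}^{-1}$. By (3.5), the functions $e_\rho=gf_\rho$ therefore solve the Knizhnik–Zamolodchikov system
$$
\epsilon_a\partial_ae_\rho=\rho_ae_\rho-\gamma\sum_{b\sim a}\frac{e_{\sigma_{ab}\rho}}{s_{ab}}. \tag{3.9}
$$
Apply $\partial_a$, use (3.9) once more, and sum over $a$. The terms containing $(\rho_a+\rho_b)/s_{ab}$ cancel by antisymmetry. The terms belonging to a fixed three-cycle cancel by (3.7). What remains is
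$$
\bigl(H_0-p_2(r)\bigr)e_\rho=2\gamma\sum_{\{a,b\}}\frac{e_{\sigma_{ab}\rho}-e_\rho}{s_{ab}^2}. \tag{3.10}
$$

For $\rho=(\lambda',\mu')$ we write
$$
\Pi(s,\rho)=\frac{K(s,\rho)}{R(s)R(\rho)}=\sum_Mt_M,\qquad
t_M=\prod_{(i,j)\in M}\frac{\gamma}{u_{ij}(\lambda_i'-\mu_j')}.
$$
Since $R(\rho)=R(r)$, Eq. (3.6) reads $B^{1/2}F_{n,m}=R(r)\sum_\rho\Pi(s,\rho)e_\rho$.

We apply $H-p_2(r)$ to this sum, using the Leibniz rule, (3.9) and (3.10). In the terms containing $e_{\sigma_{ab}\rho}$ we replace $\rho$ by $\sigma_{ab}\rho$ and use $\Pi(s,\sigma_{ab}\rho)=\Pi(\sigma_{ab}s,\rho)$. The coefficient of $e_\rho$ is then the left-hand side of the identity
$$
\Bigl[\sum_a\left(\epsilon_a\partial_a^2+2\rho_a\partial_a\right)+2\gamma\sum_{\{a,b\}}X_{ab}+2\gamma\sum_{i,j}\frac1{u_{ij}^2}\Bigr]\Pi(s,\rho)=0. \tag{3.11}
$$
Here the operators
$$
X_{ab}=\frac1{s_{ab}^2}(\sigma_{ab}-1)-\frac1{s_{ab}}(\partial_a-\partial_b)\,\sigma_{ab}
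$$
act on $s$ only. Formula (3.11) is proved in App. A. It gives $LF_{n,m}=p_2(r)F_{n,m}$.

On $W$-invariant functions, all transpositions in $S$ can be moved to the right and dropped. This turns $S$ into a differential operator with rational coefficients, homogeneous of degree zero and of order $N$. Its principal symbol comes from the empty matching and equals
$$
\prod_{i,j}u_{ij}\left(\zeta_{x_i}+\theta\zeta_{y_j}\right). \tag{3.12}
$$
The operator $LS-SL_0$ annihilates every $J(\cdot,r)$, so it is zero. This proves (a).

### C. Group Integral

We use the following uniqueness property, proved in App. B.

**Lemma.** *Let $Z$ be a differential operator with rational coefficients, homogeneous of degree $-d$, such that $LZ=ZL_0$. If its order is less than $N+d$, then $Z=0$.*

Let $\theta=1/2$. We write $U=e^\eta V$ with $V\in O(n)\times USp(2m)$. The odd generator $\eta$ contains two Grassmann variables for each pair $(i,j)$. The invariant measure is a nowhere vanishing Berezin density [17]. By its invariance under right multiplication of $V$, it has the form $w(\eta)\,d[\eta]\,dV$. Here $w$ is an even polynomial with $w(0)\ne0$, and $dV$ is the normalized Haar measure.

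Only the two diagonal blocks of $e^{-\eta}se^\eta$ contribute to the exponent in (2.1). The integral over $V$ thus gives
$$
\Phi_{k_12k_2}(s,r)=\int d[\eta]\,w(\eta)\,J(s+\delta,r), \tag{3.13}
$$
where $s+\delta$ lists the eigenvalues of these blocks. For $\Delta(s)\neq0$, perturbation theory shows that each $\delta_a$ is an even polynomial in $\eta$ without constant term. Its coefficients are rational in $s$ and homogeneous of degree one.

The quadratic part $\delta^{(2)}$ is read off from the diagonal of $\frac12(\eta^2s+s\eta^2)-\eta s\eta$. Put $\nu_{ij}=\sum_\alpha\eta_{i\alpha}\eta_{\alpha i}$, where $\alpha$ runs over the two rows belonging to $y_j$. Then
$$
\delta^{(2)}_{x_i}=\sum_ju_{ij}\nu_{ij},\qquad \delta^{(2)}_{y_j}=\frac12\sum_iu_{ij}\nu_{ij}.
$$
Each $\nu_{ij}$ is a nonzero multiple of the product of the two Grassmann variables attached to $(i,j)$.

Taylor expansion of (3.13) yields $\Phi_{k_12k_2}=\widetilde SJ$. The differential operator $\widetilde S$ is independent of $r$, has rational coefficients, and is homogeneous of degree zero. There are $2N$ Grassmann variables, so its order is at most $N$. Only $w(0)$ and $\delta^{(2)}$ contribute at order $N$, where the symbol is
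$$
\frac{w(0)}{N!}\int d[\eta]\Bigl(\sum_{i,j}\nu_{ij}u_{ij}\bigl(\zeta_{x_i}+\tfrac12\zeta_{y_j}\bigr)\Bigr)^N
=C\prod_{i,j}u_{ij}\bigl(\zeta_{x_i}+\tfrac12\zeta_{y_j}\bigr).
$$
The constant $C=w(0)\int d[\eta]\prod\nu_{ij}$ is not zero. We normalize $dU$ by $C=1$, which is possible even when the volume of the supergroup vanishes.

By (2.3), the operator $L\widetilde S-\widetilde SL_0$ annihilates every $J(\cdot,r)$ and is therefore zero. By (3.12), the difference $\widetilde S-S$ has order less than $N$. The Lemma gives $\widetilde S=S$, which proves (b).

## IV. The Series of Functions $\Phi_{k_12}$ and $\Phi_{k_14}$

In this section $\theta=1/2$. The bosonic operators then simplify, because
$$
\Delta(x)^{-1}T_{x_i}\Delta(x)=D_i^{(1/2)}=:D_i .
$$
Thus the usual Dunkl operators act directly on the $O(n)$ Bessel function $J_n=J_n^{(1/2)}(x,\lambda)$.

### A. One Fermionic Eigenvalue

For $m=1$ a matching contains at most one pair. For every $k_1$ we find
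$$
\Phi_{k_12}=e^{-2y\mu}\Bigl[\prod_i(x_i-y)(\lambda_i-\mu)-\frac12\sum_i\prod_{k\ne i}(x_k-y)\prod_{k\ne i}(D_k-\mu)\Bigr]J_n. \tag{4.1}
$$

### B. Two Fermionic Eigenvalues

Put $z=(y_1-y_2)(\mu_1-\mu_2)$ and $E_{12}=e^{-2(y_1\mu_1+y_2\mu_2)}$. Let $E_{21}$ arise from $E_{12}$ by exchanging $\mu_1$ and $\mu_2$. The $USp(4)$ function is [1]
$$
J_2^{(2)}(y,-2\mu)=\tfrac32\left[(z^{-2}+z^{-3})E_{12}+(z^{-2}-z^{-3})E_{21}\right].
$$
We multiply it by $y_1-y_2$ and apply $(T_{y_1}-\mu_2)/(\mu_1-\mu_2)$. This gives the component (3.5) on which $(T_{y_1},T_{y_2})=(\mu_1,\mu_2)$, namely
$$
\tfrac32(y_1-y_2)\left[\left(z^{-2}+\tfrac12z^{-3}\right)E_{12}-\tfrac12z^{-3}E_{21}\right].
$$
Write $K_{12}=K(s;D,\mu_1,\mu_2)$ and $K_{21}=K(s;D,\mu_2,\mu_1)$. For every $k_1$ and arbitrary $\lambda$ we obtain
$$
\Phi_{k_14}=\frac32E_{12}\Bigl[\frac{K_{12}}{z^2}+\frac{K_{12}+K_{21}}{2z^3}\Bigr]J_n+(\mu_1\leftrightarrow\mu_2). \tag{4.2}
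$$

As a check, take $k_1=1$ and put $\tau_j=(x-y_j)(\lambda-\mu_j)$. Then $4K_{12}=(2\tau_1-1)(2\tau_2-1)-1$ and $K_{21}=K_{12}+z/2$. Hence
$$
\Phi_{14}=\frac38e^{\operatorname{trg}sr}\Bigl[\Bigl(\frac1{z^2}+\frac1{z^3}\Bigr)(2\tau_1-1)(2\tau_2-1)-\frac1{z^3}\Bigr]+(\mu_1\leftrightarrow\mu_2).
$$
Up to normalization, this is the result in Sec. V A of Ref. [2].

## V. Series Expansion and Normalization

We return to arbitrary $\theta>0$. The super-Jack polynomials $P_\kappa(s)$ and $Q_\kappa(s)$ arise from the Jack functions by substituting $p_k(s)$ for the power sums. They vanish unless $\kappa$ lies in $\mathcal H_{n,m}=\{\kappa:\kappa_{n+1}\le m\}$ [8].

Let $\square$ be the rectangle with $n$ rows and $m$ columns, and put $a_{ij}=(n+1-i)\theta-(m+1-j)$. We shall prove
$$
F_{n,m}(s,r)=\sum_{\kappa\in\mathcal H_{n,m}}c^{n,m}_\kappa P_\kappa(s)Q_\kappa(r),\qquad
c^{n,m}_\kappa=\frac{\prod_{(i,j)\in\square\setminus\kappa}a_{ij}}{\prod_{(i,j)\in\kappa\setminus\square}a_{ij}}. \tag{5.1}
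$$
Grouped by degree, this is the Taylor series of an entire function, so it converges locally uniformly.

With $A=n\theta-m$ we have $[A]_\kappa=\prod_{(i,j)\in\kappa}a_{ij}$, so that $c_\kappa^{n,m}=[A]_\square/[A]_\kappa$ for irrational $\theta$. A box of $\kappa\setminus\square$ has either $i\le n,\ j>m$, where $a_{ij}>0$, or $i>n,\ j\le m$, where $a_{ij}<0$. Each homogeneous component on either side of (5.1) is therefore continuous in $\theta>0$. It suffices to treat transcendental $\theta$.

For such $\theta$ we use three known results, all stated in Secs. 2 and 3 of Ref. [11].

1. The $P_\kappa(s)$ with $\kappa\in\mathcal H_{n,m}$ form a basis of the $W$-invariant polynomials $h$ satisfying $(\partial_{x_i}+\theta\partial_{y_j})h=0$ on $x_i=y_j$, for all $i,j$ [8].
2. There are commuting differential operators $L^{(k)}$, the deformed Calogero–Moser integrals, with $L^{(2)}=L$. They have rational coefficients, are homogeneous of degree $-k$, and have leading part $\sum_a\epsilon_a^{k-1}\partial_a^k$ [8].
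3. The formal series $G=\sum_{\kappa\in\mathcal H_{n,m}}P_\kappa(s)Q_\kappa(r)/[A]_\kappa$ satisfies $L^{(k)}G=p_k(r)G$ [11].

Let $L_0^{(k)}$ be the uncoupled integral with $L_0^{(k)}J=p_k(r)J$. It commutes with $L_0$ and has the same leading part as $L^{(k)}$. The operator $Z=L^{(k)}S-SL_0^{(k)}$ thus meets the conditions of the Lemma with $d=k$. It follows that
$$
L^{(k)}F_{n,m}=p_k(r)F_{n,m}. \tag{5.2}
$$
Result 2 holds for every $\theta>0$, and hence so does (5.2).

Both $LF_{n,m}$ and $L_0F_{n,m}$ are entire. By (2.2), $F_{n,m}$ then satisfies the condition in result 1, and we can expand $F_{n,m}=\sum_\kappa b_\kappa(r)P_\kappa(s)$.

Express $Q_\kappa$ as a polynomial in the power sums, and let $L_\kappa$ be the same polynomial in the $L^{(k)}$. The part of degree zero in $s$ of $L_\kappa G=Q_\kappa(r)G$ shows that $L_\kappa P_\nu=[A]_\kappa\delta_{\kappa\nu}$ for $|\nu|=|\kappa|$. The same part of $L_\kappa F_{n,m}=Q_\kappa(r)F_{n,m}$ now gives
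$$
[A]_\kappa b_\kappa(r)=c\,Q_\kappa(r),
$$
where $c=F_{n,m}(0,r)=S1$ is a constant. Thus $F_{n,m}=cG$.

To find $c$, we set $y=0$ and $\lambda=0$ and compare the terms of degree $N$ in $x$. The Cauchy identity for Jack functions gives
$$
\sum_\kappa P_\kappa(x)Q_\kappa(0,\mu)=\exp\Bigl(\theta\sum_{k\ge1}\frac{p_k(x,0)\,p_k(0,\mu)}k\Bigr)=\prod_{i,j}(1-x_i\mu_j).
$$
Its part of degree $N$ is $\prod_ix_i^m\prod_j(-\mu_j)^n$, and $\prod_ix_i^m=P_\square(x)$. The nonzero $P_\kappa(x)$ are linearly independent, so only $\kappa=\square$ contributes in this degree. The corresponding part of $cG$ is
$$
\frac c{[A]_\square}\prod_ix_i^m\prod_j(-\mu_j)^n.
$$

On the other side, $J$ does not depend on $x$ when $\lambda=0$. To raise the degree in $x$ by $N$ in (3.3), one must take the empty matching, the term $x_i$ from every $u_{ij}$, and no operator $T_{x_i}$. By (2.4) this yields
$$
\prod_ix_i^m\;\Delta^{-1}\prod_j(-T_{y_j})^n\,\Delta J=\prod_ix_i^m\prod_j(-\mu_j)^n\,J,
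$$
and $J=1$ at $y=0$. Hence $c=[A]_\square=\prod_{i,j}(i\theta-j)$. This proves (5.1) and (c).

The expansion also describes the cases in which the value at the origin vanishes. Let $\theta=q/p$ in lowest terms, with $p\le n$ and $q\le m$. Then $c_\kappa^{n,m}\ne0$ exactly when $\kappa$ contains the box $(n+1-p,\,m+1-q)$. The series therefore begins in degree $(n+1-p)(m+1-q)$ with a single rectangular term. For $UOSp(k_1/2k_2)$ with $k_1\ge2$ and $k_2\ge1$, this degree is $(k_1-1)k_2$.

## VI. Applications

### A. Solution of the Recursion

Let $n\ge1$ and $x_1>\dots>x_n$, and let the $y_j$ be distinct and lie outside $[x_n,x_1]$. The radial Gelfand–Tzetlin coordinates $s'=(x',y')$ satisfy
$$
x_k>x_k'>x_{k+1},\qquad y_j'=y_j+\xi_j .
$$
The $\xi_j$ are moduli squared of Grassmann variables, so they commute and $\xi_j^2=0$. The integral $\int d[\xi]$ extracts the coefficient of $\xi_1\cdots\xi_m$. We define
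$$
\begin{aligned}
d\omega={}&\frac{\theta^m\Gamma(n\theta)}{\Gamma(\theta)^n}\,
\frac{\Delta(x')\prod_{i,k}|x_i-x_k'|^{\theta-1}}{\Delta(x)^{2\theta-1}}\,
\frac{\Delta(y+\xi/\theta)}{\Delta(y)}\\
&\times\frac{R(x,y)}{R(x',y)}
\left(\frac{R(x,y')}{R(x,y)}\right)^{1/\theta-1}
\left(\frac{R(x',y)}{R(x',y')}\right)^{1/\theta}d[x']\,d[\xi].
\end{aligned} \tag{6.1}
$$
With $\widetilde r=(\lambda_1,\dots,\lambda_{n-1},\mu)$, the recursion reads
$$
F_{n,m}(s,r)=\int d\omega\;e^{\lambda_n(p_1(s)-p_1(s'))}\,F_{n-1,m}(s',\widetilde r). \tag{6.2}
$$
It starts from $F_{0,m}=J_m^{(1/\theta)}(y,-\mu/\theta)$.

For $\theta=1/2$, Eq. (6.1) is the measure of Ref. [2] up to a constant factor. Indeed, $\xi_j^2=0$ implies
$$
\frac{\Delta(y')^4}{\prod_{j\ne l}(y_j-y_l')^2}=\frac{\Delta(y+2\xi)}{\Delta(y)}.
$$
Recursions of this form at general $\beta$ are due to Ref. [5]. What we add is their solution (3.3), together with the constant.

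In App. C we derive
$$
[A]_\kappa\int d\omega\,P_\kappa(s')=\prod_{j=1}^m(n\theta-j)\;[A-\theta]_\kappa\,P_\kappa(s). \tag{6.3}
$$
This is a supersymmetric version of the Okounkov–Olshanski formula [16], whose existence was anticipated in Ref. [5]. For $\kappa\in\mathcal H_{n-1,m}$ it implies
$$
c_\kappa^{n-1,m}\int d\omega\,P_\kappa(s')=c_\kappa^{n,m}P_\kappa(s),
$$
first for irrational $\theta$ and then, by continuity, for all $\theta>0$.

If $\lambda_n=0$, then $Q_\kappa(r)=Q_\kappa(\widetilde r)$, which vanishes outside $\mathcal H_{n-1,m}$. Termwise integration of (5.1) therefore proves (6.2) in this case.

Now add $t$ to every entry of $r$. By the translation property of the ordinary radial functions, this multiplies $J$ by $e^{tp_1(s)}$. This factor commutes with every $T_{x_i}-T_{y_j}$, so it also multiplies $F_{n,m}$. Both sides of (6.2) thus acquire the same factor, and the general case follows. This proves (d).

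### B. Diffusion Kernels

The $k$-point function of Dyson's Brownian motion towards the GOE requires the angular average of a Gaussian over $UOSp(2k/2k)$ [4]. Reference [2] evaluated it for $k=1,2$. For every $k$, part (b) gives
$$
\int\exp\Bigl(-\frac1t\operatorname{trg}(U^{-1}sU-r)^2\Bigr)dU
=e^{-(p_2(s)+p_2(r))/t}\,F_{2k,k}(2s/t,r),\qquad\theta=\tfrac12 .
$$

## VII. Summary and Conclusion

We solved the recursion for the radial functions in superspace for all dimensions and all $\beta>0$. At $\beta=1$, the solution is the supermatrix Bessel function of the unitary orthosymplectic supergroup. The entire coupling of the two sectors is contained in the matching polynomial (3.1). This simple structure appears once both Dunkl multiplicities are lowered by one, because the exchange terms of the two sectors then have the same strength $\theta-1$.

The ordinary radial functions remain as building blocks, as they must, since they are the case $m=0$. We have not treated the boundary terms that can arise in a subsequent integration over the eigenvalues.

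## Appendix A: Derivation of Formula (3.11)

We regard the pairs $e=(i,j)$ as the edges of a complete bipartite graph. Relative to a matching $M$, an edge either belongs to $M$, is *free* if both its ends are unmatched, or is *blocked* otherwise. We show that these three classes cancel the last term of (3.11).

Each variable occurs in at most one factor of $t_M$. Since $1-\theta=-\gamma$,
$$
\sum_a\epsilon_a\partial_a^2\,t_M=-2\gamma\,t_M\sum_{e\in M}u_e^{-2}. \tag{A.1}
$$
Likewise, $2\sum_a\rho_a\partial_at_M=-2\gamma\sum_{e\in M}t_{M\setminus e}\,u_e^{-2}$. Summing over $M$ and renaming $M\setminus e$ gives
$$
2\sum_a\rho_a\partial_a\Pi=-2\gamma\sum_Mt_M\sum_{e\ \mathrm{free}}u_e^{-2}. \tag{A.2}
$$
It remains to prove
$$
\sum_{\{a,b\}}X_{ab}\,t_M=-t_M\sum_{e\ \mathrm{blocked}}u_e^{-2}. \tag{A.3}
$$
Factors independent of $s_a$ and $s_b$ commute with $X_{ab}$. In particular, $X_{ab}t_M=0$ if neither $a$ nor $b$ is matched.

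Suppose that $(i,j)\in M$ and that $x_k$ is unmatched. With $d=x_i-x_k=u_{ij}-u_{kj}$,
$$
X_{x_ix_k}\frac1{u_{ij}}=\frac1d\Bigl(\frac1{u_{ij}u_{kj}}-\frac1{u_{kj}^2}\Bigr)=-\frac1{u_{ij}}\,\frac1{u_{kj}^2}.
$$
In the same way, an unmatched $y_l$ gives $X_{y_jy_l}u_{ij}^{-1}=-u_{ij}^{-1}u_{il}^{-2}$. These terms produce every edge with exactly one matched end once.

Suppose finally that $(i,j)$ and $(k,l)$ are two edges of $M$. Put
$$
h=\frac1{u_{ij}u_{kl}},\qquad h'=\frac1{u_{kj}u_{il}},\qquad d=x_i-x_k,\qquad d'=y_j-y_l.
$$
Both $\sigma_{x_ix_k}$ and $\sigma_{y_jy_l}$ send $h$ to $h'$. We have $1/h-1/h'=dd'$ and $u_{il}-u_{kj}=d+d'$. Therefore
$$
h'-h=dd'hh',\qquad(\partial_{x_i}-\partial_{x_k})h'=(\partial_{y_j}-\partial_{y_l})h'=(d+d')h'^2 .
$$
It follows that
$$
X_{x_ix_k}h=-h'^2(1+d'^2h),\qquad X_{y_jy_l}h=-h'^2(1+d^2h).
$$
The sum of these two expressions is
$$
-hh'^2\Bigl(\frac2{h'}+(d+d')^2\Bigr)=-hh'^2\left(u_{il}^2+u_{kj}^2\right)=-h\left(u_{kj}^{-2}+u_{il}^{-2}\right).
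$$
These terms produce every edge outside $M$ with two matched ends once. All pairs $\{a,b\}$ are now accounted for, and (A.3) follows. Equations (A.1)–(A.3) give (3.11).

## Appendix B: Proof of the Lemma

We use a symbol argument going back to Berezin; compare Ref. [7]. By (3.8), $R^{-1}LR=L_0+2\gamma\sum u_{ij}^{-2}$. Hence $Z'=R^{-1}Z$ satisfies
$$
[L_0,Z']=-2\gamma\sum_{i,j}u_{ij}^{-2}\,Z'.
$$
Suppose that $Z'\ne0$ has order $k$ and principal symbol $\chi(s,\zeta)$. The terms of order $k+1$ give $\sum_a\epsilon_a\zeta_a\,\partial\chi/\partial s_a=0$. Thus $\chi$ is constant along the lines $s+t\epsilon\zeta$.

The symbol is also rational in $s$ and homogeneous of degree $k-N-d<0$. For generic $\zeta$, its coefficients are regular at the point $\epsilon\zeta$. Therefore
$$
\chi(s,\zeta)=\chi(s+t\epsilon\zeta,\zeta)=t^{k-N-d}\,\chi(s/t+\epsilon\zeta,\zeta)\longrightarrow0\qquad(t\to\infty).
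$$
This contradicts $\chi\ne0$.

## Appendix C: Derivation of Formula (6.3)

Let $z_1>z_2>\cdots$ be finitely many real points. Let the weights $w_a$ have the Dirichlet distribution with parameters $\alpha_a>0$, and put $|\alpha|=\sum_a\alpha_a$. Define $z'$ by
$$
\prod_b(t-z_b')=\sum_aw_a\prod_{c\ne a}(t-z_c). \tag{C.1}
$$
By the Dixon–Anderson theorem [18], the $z_b'$ interlace the $z_a$ and have the density
$$
\frac{\Gamma(|\alpha|)}{\prod_a\Gamma(\alpha_a)}\,
\frac{\Delta(z')\prod_{a,b}|z_a-z_b'|^{\alpha_a-1}}{\prod_{a<c}(z_a-z_c)^{\alpha_a+\alpha_c-1}}. \tag{C.2}
$$

Write $P_\kappa\{q_k\}$ for the Jack function with its power sums set equal to $q_k$. We claim that
$$
[|\alpha|]_\kappa\;\mathbb E\,P_\kappa\Bigl\{\sum_bz_b'^k+\sum_a\Bigl(\frac{\alpha_a}\theta-1\Bigr)z_a^k\Bigr\}
=[|\alpha|-\theta]_\kappa\,P_\kappa\Bigl\{\sum_a\frac{\alpha_a}\theta z_a^k\Bigr\}. \tag{C.3}
$$
If all $\alpha_a=\theta$ and there are more points than rows of $\kappa$, this is the Okounkov–Olshanski formula [16]. By (C.1) it is a polynomial identity in $z$, so we may let the points coalesce in groups of sizes $N_a$. Each $z_a$ then supplies $N_a-1$ fixed zeros, and the summed weights are Dirichlet distributed with parameters $\theta N_a$.

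This proves (C.3) for $\alpha_a=\theta N_a$ with all sufficiently large integers $N_a$. The integrand is polynomial in $w$, and Dirichlet moments are rational in $\alpha$. Both sides are therefore rational in $\alpha$, and the claim follows.

Now take $z=(x,y)$ with $x_n>y_1>\dots>y_m$, and write $z'=(x',v)$. Then $y_j<v_j<y_{j-1}$, where $y_0=x_n$. We assign the parameter $\theta$ to every $x_i$, insert (C.2) into (C.3), and divide by $\Gamma(|\alpha|)$. The right-hand side is entire in the parameters attached to the $y_j$.

We continue these parameters to $-1$, one at a time. For an integrable function $h$ that is smooth near zero,
$$
\frac1{\Gamma(\alpha)}\int_0^bt^{\alpha-1}h(t)\,dt
$$
continues analytically in $\alpha$ and equals $-h'(0)$ at $\alpha=-1$. Only $v_m$ can approach $y_m$. Its integral is therefore replaced by $-\partial_{v_m}$ at $v_m=y_m$. After this step, only $v_{m-1}$ can approach $y_{m-1}$, and we proceed in the same way. In the end $|\alpha|=A$, and
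$$
\begin{aligned}
&[A]_\kappa\,\frac{R(x,y)^{2-\theta}\Delta(y)^3}{\Gamma(\theta)^n\Delta(x)^{2\theta-1}}
\int d[x']\,\frac{\Delta(x')\prod_{i,k}|x_i-x_k'|^{\theta-1}}{R(x',y)^2}\\
&\quad\times\prod_j(-\partial_{v_j})\Biggl[\frac{\Delta(v)R(x',v)R(x,v)^{\theta-1}}{\prod_{j\ne l}(v_j-y_l)^2}\,P_\kappa\{q_k\}\Biggr]_{v=y}
=\frac{[A-\theta]_\kappa}{\Gamma(A)}\,P_\kappa(s),
\end{aligned} \tag{C.4}
$$
where $q_k=\sum_ix_i'^k+\sum_j\bigl(v_j^k-(1+1/\theta)y_j^k\bigr)$.

Substitute $v_j=y_j-\xi_j/\theta$. The derivatives at $v=y$ become $\theta^m\int d[\xi]$. From $\xi_j^2=0$ we obtain $q_k=p_k(s')$ and
$$
\Bigl(\frac{t-v_j}{t-y_j}\Bigr)^{a}=\Bigl(\frac{t-y_j'}{t-y_j}\Bigr)^{-a/\theta},\qquad
\frac{(y_j-y_l)^3(v_j-v_l)}{(v_j-y_l)^2(y_j-v_l)^2}=1+\frac{\xi_j-\xi_l}{\theta(y_j-y_l)}.
$$
After multiplication by $\Gamma(n\theta)$, the weight in (C.4) is therefore the measure (6.1). Since $\Gamma(n\theta)/\Gamma(A)=\prod_j(n\theta-j)$, this is (6.3). Analytic continuation extends it to all distinct complex $y_j$ outside $[x_n,x_1]$.

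## References

[1] T. Guhr and H. Kohler, *Recursive construction for a class of radial functions I: Ordinary space*, arXiv:math-ph/0011007.

[2] T. Guhr and H. Kohler, *Recursive construction for a class of radial functions II: Superspace*, arXiv:math-ph/0012047.

[3] T. Guhr, J. Math. Phys. **32**, 336 (1991); Commun. Math. Phys. **176**, 555 (1996).

[4] T. Guhr, Ann. Phys. (N.Y.) **250**, 145 (1996).

[5] H. Kohler and T. Guhr, *Supersymmetric extensions of Calogero–Moser–Sutherland like models: Construction and some solutions*, arXiv:math-ph/0510039.

[6] M. Kieburg, H. Kohler and T. Guhr, J. Math. Phys. **50**, 013528 (2009).

[7] O. Chalykh, M. Feigin and A. P. Veselov, Commun. Math. Phys. **206**, 533 (1999).

[8] A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. **245**, 249 (2004); Adv. Math. **192**, 341 (2005); arXiv:1311.0853.

[9] Yu. Berest and O. Chalykh, *Deformed Calogero–Moser operators and ideals of rational Cherednik algebras*, arXiv:2002.08691.

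[10] P. Desrosiers and M. Hallnäs, SIGMA **8**, 049 (2012).

[11] M. Hallnäs, *New orthogonality relations for super-Jack polynomials and an associated Lassalle–Nekrasov correspondence*, arXiv:2203.14605.

[12] A. Matsuo, Invent. Math. **110**, 95 (1992); I. Cherednik, Adv. Math. **106**, 65 (1994); see also G. Felder and A. P. Veselov, Commun. Math. Phys. **160**, 259 (1994).

[13] G. Wilson, Invent. Math. **133**, 1 (1998).

[14] E. Brézin and S. Hikami, Commun. Math. Phys. **235**, 125 (2003).

[15] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); G. J. Heckman, Progr. Math. **101**, 181 (1991); E. M. Opdam, Compositio Math. **85**, 333 (1993).

[16] A. Okounkov and G. Olshanski, Math. Res. Lett. **4**, 69 (1997).

[17] F. A. Berezin, *Introduction to Superanalysis* (Reidel, Dordrecht, 1987); see also K. Coulembier and R. B. Zhang, arXiv:1201.4154.

[18] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010), Sec. 4.2.
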